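\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rhom}{\operatorname{RHom}}
\newcommand{\thom}{\operatorname{Thom}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\HBM}{H^{BM}}
\newcommand{\separate}{\vskip5pt}

\begin{document}

\title[The Riemann-Roch-Hirzebruch integral formula]
{The Riemann-Roch-Hirzebruch integral formula for characters
without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

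\begin{abstract}
Let a real reductive group $G_{\BB R}$ act, through its complexification,
on a smooth projective variety $M$. M.~Libine \cite{L1} expressed the
character of the representation attached to a quasi-equivariant
$\cD$-module and a constructible sheaf on $M$ as an integral over a
characteristic cycle. His proof rests on a localization theorem for
non-compact groups and requires a maximal torus to have isolated fixed
points in $M$. We deduce the formula from the flag variety case, due to
W.~Schmid and K.~Vilonen, using the K\"unneth formula and the direct image
formula for characteristic cycles. Fixed points play no role, and the
hypothesis on them is removed. An example on the projective line shows how
fast the Thom form in the formula has to decay.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G_{\BB R}$ be a real form of a complex reductive group $G_{\BB C}$,
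such as $SL(N,\BB R)$ or $SU(N)$ in $SL(N,\BB C)$, and let $G_{\BB C}$ act
on a smooth complex projective variety $M$. The Riemann-Roch-Hirzebruch
formula writes the Euler characteristic of a line bundle on $M$ as an
integral. Over a $G_{\BB R}$-invariant open subset, the cohomology of an
equivariant line bundle may be infinite-dimensional, and one looks for its
character instead. More generally, M.~Kashiwara and W.~Schmid
\cite{KaSchm} attach a virtual representation of $G_{\BB R}$ to a suitable
$\cD$-module and a constructible sheaf on $M$. Confirming a conjecture of
W.~Schmid, M.~Libine (Theorem 1 in \cite{L1}) wrote its character as an
integral over a cycle in $T^*(\cB \times M)$, where $\cB$ is the flag
variety.

The proof in \cite{L1}, the only earlier one we know of, starts from two
results: the transfer of the representation to $\cB$ in \cite{KaSchm}, and
the integral character formula on $\cB$ in \cite{SchV2}. It then expands
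both sides of the desired identity as sums over fixed points and compares
the terms. This takes the fixed point character formula of \cite{SchV2},
the Bialynicki-Birula decomposition, local integrability of characters,
and two applications of the localization theorem to which the article
\cite{L2} is devoted.

We start from the same two results and use none of the others. The
integrand is the product of a closed form on $T^*\cB$ and a Thom form on
$T^*M$. By the K\"unneth formula it suffices to integrate it over products
of cycles, where Fubini's theorem removes the Thom form. The cycle left in
$T^*\cB$ is identified by the direct image formula in the book of
M.~Kashiwara and P.~Schapira \cite{KaScha}. The obstacle is that the first
factor grows exponentially in some directions, so its integrals are not
invariants of homology classes in $T^*\cB$. We get around this by
observing that, over a disc bundle in $T^*M$, equivariance confines the
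cycle to a region of $T^*\cB$ where that factor decays.

Throughout, $\HBM_*$ denotes Borel-Moore homology with complex
coefficients, and a manifold is identified with the zero section of its
cotangent bundle.

\section{Preliminary results}

Let $G_{\BB C}$ be a connected complex reductive algebraic group defined
over $\BB R$, and let $G_{\BB R}$ be a group with
$G_{\BB C}(\BB R)^0 \subset G_{\BB R} \subset G_{\BB C}(\BB R)$. We write
$\g g_{\BB C}$, $\g g_{\BB R}$ for the Lie algebras, $\g h_{\BB C}$ for
the universal Cartan algebra, $\rho$ for the half sum of the positive
roots, $\cB$ for the flag variety, and $d = \dim_{\BB C} \cB$. The real
part of $\zeta \in \g g_{\BB C}^*$ is the functional
$\re\zeta : X \mapsto \re \langle X,\zeta \rangle$ on $\g g_{\BB R}$.

If $G_{\BB C}$ acts on a complex manifold $Y$, the moment map
$\mu_Y : T^*Y \to \g g_{\BB C}^*$ is given on $T_y^*Y$ by the transpose of
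the infinitesimal action $\g g_{\BB C} \to T_yY$. Holomorphic and real
cotangent bundles are identified as in (11.1.2) of \cite{KaScha}. An
$\BB R$-constructible complex $\cF$ on $Y$ has a Verdier dual $\BB D\cF$,
a microsupport $\ms(\cF) \subset T^*Y$, and a characteristic cycle
$Ch(\cF)$ (\cite{Ka}, \cite{KaScha}), which we orient as in \cite{SchV1}.
This is a conic subanalytic cycle of dimension $\dim_{\BB R} Y$ supported
in $\ms(\cF)$. If $\cF$ is $G_{\BB R}$-equivariant, then
\begin{equation} \label{equivariance}
\re \mu_Y = 0 \quad \text{on } \ms(\cF).
\end{equation}
Indeed, the inverse images of $\cF$ under the action and the projection
$G_{\BB R} \times Y \to Y$ are isomorphic. Comparing their microsupports
along $\{e\} \times Y$ by Proposition 5.4.5 of \cite{KaScha} gives
(\ref{equivariance}).

Our sheaves will be twisted along $\cB$, with twists labeled as in
\cite{KaSchm}, so that twist $0$ means no twist. Over small open subsets
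of $\cB$ a twisted sheaf is an ordinary one (see Section 3 of
\cite{SchV2}). The preceding paragraph is local, so it applies to twisted
sheaves too.

\separate

We now recall the character formula of W.~Schmid and K.~Vilonen, which
makes explicit a formula of W.~Rossmann \cite{Ro}. Characters are taken on
the Lie algebra, normalized as in (2.1) of \cite{SchV2}. They are
functionals on the space $\Omega_c^{top}(\g g_{\BB R})$ of smooth
compactly supported top degree forms. For such a form $\phi$ put
$$
\hat\phi(\zeta) = \int_{\g g_{\BB R}} e^{\langle X,\zeta \rangle}\phi(X),
\qquad \zeta \in \g g_{\BB C}^*.
$$

Fix $\lambda \in \g h_{\BB C}^*$ and a compact real form
$U_{\BB R} \subset G_{\BB C}$. The stabilizer of $x \in \cB$ in
$U_{\BB R}$ is a maximal torus. Its complexified Lie algebra is identified
with $\g h_{\BB C}$ by declaring the roots in the Borel subalgebra $x$
negative. Extending $\lambda$ by zero on the root spaces gives
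$\lambda_x \in \g g_{\BB C}^*$. Let $\tau_\lambda$ be the
$U_{\BB R}$-invariant 2-form on $\cB$ whose value on the tangent vectors
at $x$ induced by $X, X' \in Lie(U_{\BB R})$ is $\lambda_x([X,X'])$. We
pull $\lambda_x$ and $\tau_\lambda$ back to $T^*\cB$, denote by
$\sigma_{\cB}$ the canonical holomorphic symplectic form, and set
$$
\mu_{-\lambda} = \mu_{\cB} - \lambda_x, \qquad
\omega_\phi = \frac 1{(2\pi i)^d\, d!}\,
(\hat\phi \circ \mu_{-\lambda}) \cdot (\sigma_{\cB} + \tau_\lambda)^d.
$$
Let $\cG$ be a $G_{\BB R}$-equivariant constructible complex on $\cB$ with
twist $\lambda-\rho$. Theorem 3.8 of \cite{SchV2}, with $\lambda$ replaced
by $-\lambda$ and both sides multiplied by $(-1)^d$, states that
\begin{equation} \label{SV}
\rhom \bigl( \BB D\cG, \cO_{\cB^{an}}(-\lambda-\rho) \bigr)[d]
\quad \text{has virtual character} \quad
\phi \mapsto \int_{Ch(\cG)} \omega_\phi.
\end{equation}

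The form $\omega_\phi$ is closed. For regular $\lambda$, the map
$\mu_{-\lambda}$ is a diffeomorphism onto a complex coadjoint orbit and
pulls the holomorphic symplectic form of the orbit back to
$-\sigma_{\cB}-\tau_\lambda$ (Proposition 3.3 of \cite{SchV2}). Thus
$\omega_\phi$ is the pullback of a holomorphic form of top degree. For
singular $\lambda$, the equation $d\omega_\phi = 0$ follows by continuity.

\separate

Finally, we need Stokes' formula on unbounded chains. Call a subset of
$\BB R^N$ \emph{tame} if it is globally subanalytic \cite{DM}. Tame sets
include the semi-algebraic sets and the compact subanalytic sets, and they
are preserved by products and by semi-algebraic maps. A \emph{tame chain}
is a subanalytic chain made of finitely many oriented tame submanifolds.
The following facts are standard.
\begin{itemize}
\item[(T1)] The tame chains supported in a closed tame set $Z$ compute
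$\HBM_*(Z)$, which is finite-dimensional. (Triangulate the one-point
compactification of $Z$ compatibly with the chains in question; see
Proposition 8.2.5 and Section 9.2 of \cite{KaScha}.)
\item[(T2)] A tame set of dimension $k$ has $k$-volume $O(r^k)$ in the
ball of radius $r$ (Section 4 of \cite{LP}).
\item[(T3)] If $W$ is a tame chain and $\alpha$ is a smooth form with
compact support, then $\int_{\partial W} \alpha = \int_W d\alpha$
(\cite{Pa}; see also Section 6 of \cite{Hu}).
\end{itemize}
We say that a form $\alpha$ is \emph{rapidly decreasing on $Z$} if
$(1+|z|)^m |\alpha(z)|$ is bounded on $Z$ for every $m$. The next lemma is
the principle by which cycles are deformed in \cite{Ro} and in Section 3
of \cite{SchV2}.

\begin{lem} \label{stokes}
Let $\alpha$ be a smooth closed $k$-form on a closed submanifold of
$\BB R^N$, rapidly decreasing on a closed tame subset $Z$. Then its
integrals over tame $k$-cycles in $Z$ converge absolutely and define a
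linear functional on $\HBM_k(Z)$.
\end{lem}

\begin{proof}
Convergence follows from (T2). By (T1) it remains to see that
$\int_{\partial W}\alpha = 0$ for a tame $(k+1)$-chain $W$ in $Z$. Choose
$\kappa \in C_c^\infty(\BB R^N)$ equal to $1$ on the unit ball and put
$\kappa_r(z) = \kappa(z/r)$. By (T3) and (T2),
$$
\int_{\partial W} \kappa_r \alpha = \int_W d\kappa_r \wedge \alpha
= O(r^{k+1-m}) \qquad \text{for every } m.
$$
Now let $r \to \infty$.
\end{proof}

\section{Setup} \label{setup}

Let $G_{\BB C}$ act algebraically on a smooth connected complex projective
variety $M$ of dimension $n$. We denote by $p$ and $q$ the projections of
$\cB \times M$ to $\cB$ and $M$. Points of
$T^*(\cB \times M) = T^*\cB \times T^*M$ are written $(\xi,\eta)$, and
$\tilde p(\xi,\eta) = \xi$, $\tilde q(\xi,\eta) = \eta$.

Embed $\cB$ and $M$ real algebraically in Euclidean spaces, and identify
covectors with vectors by the induced metrics. Then $T^*\cB$ and $T^*M$
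become closed semi-algebraic submanifolds of Euclidean spaces. Norms,
volumes and tameness refer to these embeddings, and $|\xi|$, $|\eta|$ are
the lengths of the covectors. Characteristic cycles on $\cB$ and on
$\cB \times M$ are tame, being swept out by dilating compact subanalytic
sets.

A \emph{quasi-$G_{\BB C}$-equivariant} $\cD_M$-module is an algebraic
$\cD_M$-module $\g M$ with a $G_{\BB C}$-equivariant structure on the
underlying $\cO_M$-module, such that the action of $\cD_M$ is equivariant.
The Lie algebra acts on $\g M$ by differentiating the group action, and
also through vector fields. The first action minus the second is a
homomorphism $\gamma : \g g_{\BB C} \to \End_{\cD_M}(\g M)$.
As in \cite{L1}, we fix the following data:
\begin{enumerate}
\item An integrally dominant $\lambda \in \g h_{\BB C}^*$, that is,
$\langle \check\alpha, \lambda \rangle \notin \BB Z_{<0}$ for all positive
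coroots $\check\alpha$.
\item A coherent quasi-$G_{\BB C}$-equivariant $\cD_M$-module $\g M$ on
which the center of $\mathcal U(\g g_{\BB C})$ acts, via $\gamma$, as it
does on the Verma module of highest weight $\lambda-\rho$. We require
$\g M$ to be \emph{admissible}: its characteristic variety meets
$\mu_M^{-1}(\g b^\perp)$ in a Lagrangian variety, $\g b$ being a Borel
subalgebra.
\item An object $\cS$ of the bounded $G_{\BB R}$-equivariant
$\BB R$-constructible derived category of $M$.
\end{enumerate}
By \cite{KaSchm}, the terms of
\begin{equation} \label{vrep}
\sum_k (-1)^k \rhom^k_{\cD_M} (\g M \otimes \cS, \cO_{M^{an}})
\end{equation}
are admissible Fr\'echet representations of $G_{\BB R}$ of finite length.
Let $\theta$ be the character of (\ref{vrep}). We compute it in three
steps:
\begin{itemize}
\item Find regions $Z \subset T^*\cB$ on which $\omega_\phi$ is rapidly
decreasing;
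\item Integrate out the Thom form over an arbitrary tame cycle in
$Z \times T^*M$;
\item Apply this to the part of the characteristic cycle lying over a
large disc bundle in $T^*M$.
\end{itemize}

\section{Statement of the main result}

The cycle of integration comes from the passage to the flag variety in
\cite{KaSchm}. Let $\cD_{\cB,\lambda-\rho}$ be the sheaf of differential
operators with twist $\lambda-\rho$, and put
$$
\g L = (\cD_{\cB,\lambda-\rho} \boxtimes \g M) \big/
\gamma(\g g_{\BB C}) (\cD_{\cB,\lambda-\rho} \boxtimes \g M),
$$
where $\gamma$ now refers to the diagonal action on $\cB \times M$.
M.~Kashiwara and W.~Schmid show that $\g L$ is holonomic. Its twisted
de~Rham complex
$$
\mathcal L = R\mathcal Hom_{\cD_{\cB,\lambda-\rho} \boxtimes \cD_M}
\bigl( \cO_{\cB}(\lambda-\rho) \boxtimes \cO_M, \g L \bigr),
$$
formed in the analytic topology, is equivariant and constructible, with
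twist $\rho-\lambda$. Set
$\widetilde{\cS} = \mathcal L \otimes q^{-1}\cS$. Formulas (6.7), (7.14)
and (7.15) of \cite{KaSchm}, read together as in Section 4 of \cite{L1},
give an isomorphism
\begin{equation} \label{KS}
\rhom_{\cD_M} (\g M \otimes \cS, \cO_{M^{an}}) \simeq
\rhom \bigl( Rp_* \widetilde{\cS}, \cO_{\cB^{an}}(-\lambda-\rho) \bigr)
[d-2n]
\end{equation}
in the derived category of representations of $G_{\BB R}$. (Twists of
constructible sheaves differing by the integral weight $2\rho$ are
identified.) From now on
$$
\cF = \BB D \widetilde{\cS}, \qquad \Lambda = Ch(\cF).
$$
Equivalently, $\Lambda$ is the antipodal image of $Ch(\widetilde{\cS})$.
Since $p$ is proper, $\BB D Rp_* \cF \simeq Rp_* \widetilde{\cS}$, so
(\ref{SV}) and (\ref{KS}) yield
\begin{equation} \label{start}
\theta(\phi) = \int_{Ch(Rp_*\cF)} \omega_\phi.
\end{equation}

\separate

Orient each fiber $T_y^*M$ as the characteristic cycle of the skyscraper
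sheaf $\BB C_y$, and let $u \in H^{2n}(T^*M, T^*M \setminus M)$ be the
corresponding Thom class. Put $K = \ms(\cF) \cap (T^*\cB \times M)$. The
\emph{direct image formula}, valid for any constructible complex on
$\cB \times M$, says that $\tilde p(K)$ is a closed conic subanalytic
isotropic set containing $\ms(Rp_*\cF)$, and that the composition
\begin{equation} \label{direct}
\HBM_{2d+2n} \bigl( \ms(\cF) \bigr)
\xrightarrow{\ \cap\, \tilde q^* u\ } \HBM_{2d}(K)
\xrightarrow{\ \tilde p_*\ } \HBM_{2d} \bigl( \tilde p(K) \bigr)
\end{equation}
sends $Ch(\cF)$ to $Ch(Rp_*\cF)$ (Propositions 5.4.4, 8.3.11 and 9.4.2 of
\cite{KaScha}; see also \cite{SchV1}). The first arrow is intersection
with $T^*\cB \times M$; it depends only on the part of a cycle near this
submanifold. With our orientation no sign appears, as one sees from
$Ch(\cG \boxtimes \BB C_y) = Ch(\cG) \times T_y^*M$. Since
$\dim \tilde p(K) \le 2d$, the formula is an equality of cycles and can be
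checked locally on $\cB$. It is therefore unaffected by the twist.

A \emph{Thom form} is a smooth closed $2n$-form $\thom_{T^*M}$ on $T^*M$
with integral $(2\pi)^n$ over each fiber, which decays rapidly along the
fibers in the sense that
\begin{equation} \label{decay}
e^{A|\eta|} \, |\thom_{T^*M}(\eta)|
\quad \text{is bounded for every } A>0.
\end{equation}
This includes both kinds of Thom forms named in \cite{L1}: those with
compact support, and the Gaussian forms of V.~Mathai and D.~Quillen
\cite{MQ}. Our orientation of the fibers is the one forced by the
Gauss-Bonnet formula
$\chi(M,\mathcal T) = (2\pi)^{-n} \int_{Ch(\mathcal T)} \thom_{T^*M}$
stated there.

\begin{thm} \label{main}
Let $M$, $\lambda$, $\g M$ and $\cS$ be as in Section \ref{setup}. For
every Thom form and every $\phi \in \Omega_c^{top}(\g g_{\BB R})$, the
character of (\ref{vrep}) is given by the absolutely convergent integral
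\begin{multline} \label{mainintegral}
\theta(\phi) = \frac {i^n}{(2\pi i)^{d+n}\, d!} \int_{\Lambda}
\tilde p^* \bigl( (\hat\phi \circ \mu_{-\lambda}) \cdot
(\sigma_{\cB} + \tau_{\lambda})^d \bigr) \wedge \tilde q^* \thom_{T^*M} \\
= \frac {i^n}{(2\pi i)^{d+n}} \int_{\Lambda} \Bigl( \int_{\g g_{\BB R}}
\tilde p^* e^{\langle X, \mu_{-\lambda} \rangle
+ \sigma_{\cB} + \tau_{\lambda}}
\wedge \tilde q^* \thom_{T^*M} \wedge \phi(X) \Bigr)_{[2(d+n)]},
\end{multline}
where the subscript selects the component of degree $2(d+n)$.
\end{thm}

\begin{rem}
Theorem 1 of \cite{L1} is this formula under the additional hypothesis
that a maximal torus of $G_{\BB C}$ has isolated fixed points in $M$.
\end{rem}

\begin{rem}
No rate is specified in \cite{L1} for the rapid decay of the Thom form.
Decay in the sense of Schwartz is not enough: in Section \ref{example} we
show that the integral (\ref{mainintegral}) may then fail to exist. For
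such forms a regularized formula holds; see Remark \ref{regularized}.
\end{rem}

\section{Proof of Theorem \ref{main}}

Put $\upsilon = (2\pi)^{-n} \thom_{T^*M}$ and drop $\tilde p^*$,
$\tilde q^*$ from the notation. Expanding the exponential shows that the
two expressions in (\ref{mainintegral}) have the same integrand, namely
$\omega_\phi \wedge \upsilon$. We must prove that
$\theta(\phi) = \int_\Lambda \omega_\phi \wedge \upsilon$.

\separate

\noindent\emph{Step 1: where $\omega_\phi$ decays.}
Let $\phi$ be supported in $\{|X| \le a\}$. Integration by parts gives
$|\hat\phi(\zeta)| \le C_m (1+|\zeta|)^{-m} e^{a|\re\zeta|}$ for every
$m$. Because $G_{\BB C}$ is transitive on the compact manifold $\cB$, we
have $|\mu_{\cB}(\xi)| \ge c|\xi|$ for some $c>0$. Moreover $\lambda_x$ is
bounded, and $\sigma_{\cB}+\tau_\lambda$ grows at most polynomially.
Hence, with new constants,
\begin{equation} \label{PW}
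|\omega_\phi(\xi)| \le C_m (1+|\xi|)^{-m} e^{a |\re \mu_{\cB}(\xi)|}
\qquad \text{for every } m.
\end{equation}
The moment map of $\cB \times M$ is $\mu_{\cB}(\xi) + \mu_M(\eta)$. By
(\ref{equivariance}) and the compactness of $M$, there is a constant $b$
such that
\begin{equation} \label{confine}
|\re \mu_{\cB}(\xi)| = |\re \mu_M(\eta)| \le b |\eta|
\qquad \text{for all } (\xi,\eta) \in \ms(\cF).
\end{equation}
For $R \ge 1$ define
$$
D_R = \{ \eta \in T^*M ;\: |\eta| < R+1 \}, \qquad
Z_R = \{ \xi \in T^*\cB ;\: |\re\mu_{\cB}(\xi)| \le b(R+1) \}.
$$
By (\ref{PW}), $\omega_\phi$ is rapidly decreasing on the closed tame set
$Z_R$. By (\ref{confine}), the part of $\ms(\cF)$ over $D_R$ lies in
$Z_R \times D_R$.

\separate

\noindent\emph{Step 2: integrating out the Thom form.}
For a closed tame set $Z \subset T^*\cB$, let $P$ denote the composition
$$
\HBM_{2d+2n}(Z \times T^*M) \xrightarrow{\ \cap\, u\ }
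\HBM_{2d}(Z \times M) \xrightarrow{\ \tilde p_*\ } \HBM_{2d}(Z).
$$

\begin{lem} \label{kunneth}
If $\omega_\phi$ is rapidly decreasing on $Z$, then
$$
\int_\Gamma \omega_\phi \wedge \upsilon = \int_{P\Gamma} \omega_\phi
\qquad \text{for all } \Gamma \in \HBM_{2d+2n}(Z \times T^*M).
$$
\end{lem}

\begin{proof}
The closed form $\omega_\phi \wedge \upsilon$ is rapidly decreasing on
$Z \times T^*M$. By Lemma \ref{stokes}, both sides are well-defined linear
functionals of $\Gamma$. By the K\"unneth formula we may take
$\Gamma = \Gamma_1 \times \Gamma_2$, where $\Gamma_1$ is a tame cycle in
$Z$ and $\Gamma_2$ is a tame cycle of some dimension $j$ in $T^*M$.

Suppose $j \ne 2n$. Then $\dim\Gamma_1 < 2d$ or $\dim\Gamma_2 < 2n$, so
$\omega_\phi \wedge \upsilon$ vanishes on $\Gamma$. Also $P\Gamma = 0$,
because $P\Gamma$ is the product of $\Gamma_1$ with the image of
$\Gamma_2 \cap u$ in $H_{j-2n}(\mathrm{point}) = 0$.

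Suppose $j = 2n$. By the Thom isomorphism,
$\HBM_{2n}(T^*M) \simeq H_0(M)$ is spanned by a fiber, so we may take
$\Gamma_2 = T_y^*M$. Then $P\Gamma = \Gamma_1$ and
$\int_{\Gamma_2} \upsilon = 1$, and the assertion is Fubini's theorem.
\end{proof}

\noindent\emph{Step 3: application to $\Lambda$.}
Stretch $D_R$ onto $T^*M$ by the map
$$
g_R(\eta) = \frac{\eta}{h_R(|\eta|)}, \qquad
h_R(r) = 1 - \max(r-R,0)^2.
$$
It is a semi-algebraic $C^1$ diffeomorphism, equal to the identity for
$|\eta| \le R$. By Step 1, $\mathrm{id} \times g_R$ carries the part of
$\Lambda$ over $D_R$ to a tame cycle $\Lambda_R$ in $Z_R \times T^*M$.
This cycle coincides with $\Lambda$ near $T^*\cB \times M$, and
$\tilde p(K) \subset Z_R$. Both arrows in (\ref{direct}) commute with
enlarging the supports, so $P\Lambda_R$ is the class of $Ch(Rp_*\cF)$ in
$\HBM_{2d}(Z_R)$. Now (\ref{start}), Lemma \ref{kunneth} and a change of
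variables give
\begin{equation} \label{cutoff}
\theta(\phi) = \int_{P\Lambda_R} \omega_\phi
= \int_{\Lambda_R} \omega_\phi \wedge \upsilon
= \int_{\Lambda \cap (T^*\cB \times D_R)}
\omega_\phi \wedge g_R^* \upsilon .
\end{equation}
If $\upsilon$ has compact support, then $g_R^*\upsilon = \upsilon$ for
large $R$, and the proof is finished.

In general we let $R \to \infty$. Since $0 < h_R \le 1$ and
$|h_R'| \le 2$ on $[0,R+1)$, we have $|g_R(\eta)| \ge |\eta|$ and
$\|dg_R(\eta)\| \le 3 (1+|g_R(\eta)|)^2$. So (\ref{decay}) with
$A = ab+2$ gives
$$
|g_R^*\upsilon(\eta)|
\le C (1+|g_R(\eta)|)^{4n} e^{-(ab+2)|g_R(\eta)|}
\le C' e^{-(ab+1)|\eta|},
$$
with constants independent of $R$. By (\ref{PW}) and (\ref{confine}), the
last integrand in (\ref{cutoff}) is then bounded on $\Lambda$ by
$C_m' (1+|\xi|)^{-m} e^{-|\eta|}$ for every $m$, uniformly in $R$. For
large $m$ this function is integrable over $\Lambda$, by (T2). At any
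given point, $g_R^*\upsilon = \upsilon$ once $R$ is large. By dominated
convergence, $\int_\Lambda \omega_\phi \wedge \upsilon$ converges
absolutely and equals $\theta(\phi)$. \qed

\begin{rem} \label{regularized}
The proof of (\ref{cutoff}) uses only that $\upsilon$ decreases faster
than every power of $|\eta|$. Thus (\ref{mainintegral}) remains true for
such forms if the integral is interpreted as the last term of
(\ref{cutoff}). That term modifies the integrand only where $|\eta| > R$,
and it does not depend on $R$.
\end{rem}

\section{An example on the projective line} \label{example}

This section is not needed for the proof of Theorem \ref{main}. It shows
that Schwartz decay cannot replace (\ref{decay}), even when the fixed
points are isolated.

Take $G_{\BB R} = SL(2,\BB R)$, $U_{\BB R} = SU(2)$,
$M = \cB = \BB P^1$, $\lambda = \rho$, $\g M = \cD_M$ and
$\cS = \BB C_M$. The module $\g M$ is admissible because a Borel subgroup
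has two orbits on $M$. Let $x$, $y$ be the same affine coordinate on the
two factors of $\cB \times M$, and put $z = x-y$. In the coordinates
$(z,y)$ the Lie algebra acts through the span of
$$
\partial_y, \qquad z\partial_z + y\partial_y, \qquad
(z+2y) z\partial_z + y^2\partial_y.
$$
So locally $\g L = \cD/(\cD\partial_y + \cD z\partial_z)$, whose
composition factors are $\cO$ and the module of delta functions along the
diagonal. With suitable orientations, $\Lambda$ is therefore the sum of
the compact zero section and the conormal bundle $\{(-\eta,\eta)\}$ of the
diagonal. We identify the latter with $T^*M$. On it
$2\pi i\,\omega_\phi$ becomes the closed form
$f \cdot (\tau_\rho - \sigma_{\cB})$, where
$f(\eta) = \hat\phi(-\mu_M(\eta) - \rho_x)$.

Use the Hilbert-Schmidt norm on $\g g_{\BB C}$ and a round metric on
$\BB P^1$, scaled so that $|\mu_M(\eta)| = |\eta|$, and write
$r = |\eta|$. Over a real point of $\BB P^1$ choose a unit covector
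$\eta_0$ such that $\zeta_0 = -\mu_M(\eta_0)$ is real. Choose a unit
vector $X_0 \in \g g_{\BB R}$ with $\langle X_0,\zeta_0 \rangle = 1$. Let
$\phi \ge 0$ be nonzero and supported within distance
$\epsilon \le 1/10$ of $X_0$. Then $f$ and each of its derivatives are
$O(e^{6r/5})$.

For a lower bound, let $R \ge 1$ and let $\eta'$ be a unit covector within
distance $1/R$ of $\eta_0$. Then $f(R\eta') = \hat\phi(R\zeta_0 + w)$,
where $|w| \le C_0$ for an absolute constant $C_0$. Thus
$$
f(R\eta') = e^{\langle X_0,w \rangle} \int_{\g g_{\BB R}}
e^{R\langle X,\zeta_0 \rangle} e^{\langle X-X_0,w \rangle} \phi(X).
$$
Take $\epsilon \le 1/C_0$. The real part of $e^{\langle X-X_0,w \rangle}$
is then at least $e^{-1}\cos 1$ on the support of $\phi$, and so
\begin{equation} \label{lower}
|f(R\eta')| \ge c\, e^{9R/10}, \qquad c>0.
\end{equation}

Let $\psi = d^c \log r$ be the angular form on $T^*M \setminus M$. Let
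$\kappa(r)$ be smooth, zero near $0$ and equal to $1$ for $r \ge 1$, and
put
$$
\beta = \kappa(r)\, e^{-3r/2}\, \bar f\, \psi.
$$
Adding $d\beta$ to a compactly supported Thom form gives a closed form
with the same fiber integrals, all of whose derivatives are
$O(e^{-r/4})$. The form $\sigma_{\cB} \wedge \psi \wedge dr$ has type
$(3,1)$ on a complex surface, so $\sigma_{\cB} \wedge \psi$ vanishes on
$\{r=R\}$. By Stokes' formula,
$$
\int_{\{r \le R\}} f \cdot (\tau_\rho - \sigma_{\cB}) \wedge d\beta
= e^{-3R/2} \int_{\{r=R\}} |f|^2\, \tau_\rho \wedge \psi .
$$
Here $\tau_\rho \wedge \psi$ is invariant under dilations, and on the unit
circle bundle it is a nonzero constant multiple of the invariant volume
form. The covectors $\eta'$ in (\ref{lower}) fill a volume of order
$R^{-3}$. Hence the right hand side has absolute value at least
$c' R^{-3} e^{3R/10}$ with $c'>0$. For this Schwartz form, then, the
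integral (\ref{mainintegral}) exists neither absolutely nor as the limit
of the integrals over disc bundles of growing radius.

\begin{thebibliography}{KaSchm}

\bibitem[DM]{DM} L.~van den Dries and C.~Miller,
\emph{Geometric categories and o-minimal structures},
Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[Hu]{Hu} A.~Huber,
\emph{The period isomorphism in tame geometry}, arXiv:2204.01402.

\bibitem[Ka]{Ka} M.~Kashiwara,
\emph{Index theorem for constructible sheaves},
Ast\'erisque \textbf{130} (1985), 193--209.

\bibitem[KaScha]{KaScha} M.~Kashiwara and P.~Schapira,
\emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[KaSchm]{KaSchm} M.~Kashiwara and W.~Schmid,
\emph{Quasi-equivariant $\mathcal D$-modules, equivariant derived
category, and representations of reductive Lie groups},
in: Lie Theory and Geometry, Progr. Math. \textbf{123},
Birkh\"auser, 1994, 457--488.

\bibitem[L1]{L1} M.~Libine,
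\emph{Riemann-Roch-Hirzebruch integral formula for characters of reductive
Lie groups}, Represent. Theory \textbf{9} (2005), 507--524;
arXiv:math/0312454.

\bibitem[L2]{L2} M.~Libine,
\emph{Integrals of equivariant forms and a Gauss-Bonnet theorem for
constructible sheaves}, Topology \textbf{47} (2008), 1--39;
arXiv:math/0306152.

\bibitem[LP]{LP} Ta L\^e Loi and Phan Phien,
\emph{Bounds of Hausdorff measures of tame sets},
Acta Math. Vietnam. \textbf{39} (2014); arXiv:1204.5744.

\bibitem[MQ]{MQ} V.~Mathai and D.~Quillen,
\emph{Superconnections, Thom classes, and equivariant differential forms},
Topology \textbf{25} (1986), 85--110.

\bibitem[Pa]{Pa} W.~Paw{\l}ucki,
\emph{Quasi-regular boundary and Stokes' formula for a sub-analytic leaf},
in: Seminar on Deformations, Lecture Notes in Math. \textbf{1165},
Springer, 1985, 235--252.

\bibitem[Ro]{Ro} W.~Rossmann,
\emph{Invariant eigendistributions on a semisimple Lie algebra and
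homology classes on the conormal variety I, II},
J. Funct. Anal. \textbf{96} (1991), 130--193.

\bibitem[SchV1]{SchV1} W.~Schmid and K.~Vilonen,
\emph{Characteristic cycles of constructible sheaves},
Invent. Math. \textbf{124} (1996), 451--502.

\bibitem[SchV2]{SchV2} W.~Schmid and K.~Vilonen,
\emph{Two geometric character formulas for reductive Lie groups},
J. Amer. Math. Soc. \textbf{11} (1998), 799--867.

\end{thebibliography}

\end{document}
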